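# The sharp decay threshold for the near-soliton dynamics of the 2D cubic Zakharov–Kuznetsov equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exit/blow-up/soliton trichotomy near the ground state of the mass-critical Zakharov–Kuznetsov equation is known for data with a bounded right-hand moment of order 21. We prove it for all data with a finite moment of some order $m>3/2$, whatever its size, and we show that it fails for $m=3/2$. With no decay assumption, we prove that finite-time blow-up at slightly supercritical mass always occurs at $x_1=+\infty$ and is strictly faster than $(T-t)^{-1/2}$. This lower bound is sharp on the logarithmic scale.

## 1. Introduction

Let $u\in C([0,T);H^1(\mathbb R^2))$ be a maximal solution of
$$\partial_tu+\partial_1(\Delta u+u^3)=0,\qquad u(0)=u_0. \tag{1.1}$$
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and product. The mass $\|u\|^2$ and the energy $E_0=E(u)=\frac12\int|\nabla u|^2-\frac14\int u^4$ are conserved. Let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^3$, and set $Q_{\lambda,a}=\lambda^{-1}Q((\cdot-a)/\lambda)$ and $\Lambda=1+y\cdot\nabla$. Define
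$$\mathcal T_\alpha=\Big\{f\in H^1:\inf_{\lambda>0,\,a\in\mathbb R^2}\|f-Q_{\lambda,a}\|<\alpha\Big\},\qquad M_m(f)=\int_{x_1>0}x_1^mf^2\,dx,$$
$$F(y_2)=\int_{\mathbb R}\Lambda Q\,dy_1,\qquad G=(1-\partial_2^2)^{-1}F,\qquad \theta=\frac{2\int FG}{\int F^2}\approx1.66 .$$

### Previous results

- Farah, Holmer, Roudenko and Yang [FHRY] proved that solutions with negative energy and slightly supercritical mass blow up in finite or infinite time.
- Chen, Lan and Yuan [CLY] proved the trichotomy of Theorem 1 below when $\|u_0-Q\|_{H^1}\ll1$ and $M_{100}(u_0-Q)<1$. Bozgan, Ghoul, Masmoudi and Yang obtained it independently. The current version of their work [BGMY] assumes $M_{21}(u_0-Q)<1$ and remarks that order 18 suffices for negative energy. To our knowledge these are the weakest known hypotheses.
- Bozgan [Boz] showed that some decay is necessary. He constructed $H^1$ solutions near $Q$ with $\|\nabla u\|\sim c(T-t)^{-\nu}$ for every $\nu>\frac12$, and with $\|\nabla u\|\sim c(T-t)^{-1/2}|\log(T-t)|^{\nu'}$ for every $\nu'>\frac12$. He excluded the rate $(T-t)^{-1/2}$, conjectured in [KRS], under additional modulation and tail hypotheses.
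- For general $H^1$ solutions, scaling and the local theory give $\|\nabla u\|\gtrsim(T-t)^{-1/3}$. See [Tre] for lower bounds in $H^s$.

### New results

Throughout, $\alpha^*>0$ is any sufficiently small universal constant. A solution is *trapped* if $u(t)\in\mathcal T_{\alpha^*}$ for all $t\in[0,T)$. A trapped solution has a scale $\lambda(t)$ and a center $X(t)$, defined in Section 2, with $\|u-Q_{\lambda,X}\|\lesssim\alpha^*$.

**Theorem 1.** *Let $u_0\in H^1$ satisfy $M_m(u_0)<\infty$ for some $m>3/2$. Then exactly one of the following holds.*

- ***(Exit)*** *$u(t)\notin\mathcal T_{\alpha^*}$ for some $t<T$.*
- ***(Blow-up)*** *$u$ is trapped, $T<\infty$, $X_2(t)$ converges, and for some $\ell_1,\ell_2>0$, as $t\uparrow T$,*
$$\lambda\sim\ell_1(T-t)^{\frac1{3-\theta}},\qquad \lambda\|\nabla u\|\to\|\nabla Q\|,\qquad X_1\sim\ell_2(T-t)^{-\frac{\theta-1}{3-\theta}}.$$
- ***(Soliton)*** *$u$ is trapped, $T=\infty$, $\lambda\to\lambda_\infty>0$, $X_1\sim t/\lambda_\infty^2$, $X_2$ converges, and $\lambda_\infty u(t,\lambda_\infty\cdot+X(t))\to Q$ in $H^1_{\rm loc}$.*

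*For fixed $m$, in the (Soliton) case, $\lambda_\infty\to1$ as $\|u_0-Q\|_{H^1}\to0$, uniformly over $M_m(u_0-Q)\le1$.*

**Theorem 2 (sharpness).** *There are data with $E_0<0$ and with $\|u_0-Q\|_{H^1}+M_{3/2}(u_0-Q)$ arbitrarily small for which none of the three alternatives holds. The solution is trapped and $\|\nabla u(t)\|\to\infty$, but it is false that $T<\infty$ and $(T-t)^{1/(3-\theta)}\|\nabla u(t)\|$ has a positive finite limit.*

**Theorem 3 (no decay assumption).** *Let $u$ be trapped, with $\|\nabla u(t)\|\to\infty$ as $t\uparrow T\le\infty$. Then $X_1(t)\to+\infty$ and $\log\|\nabla u\|=o(\sqrt{X_1})$. If $T<\infty$, then*
$$\sqrt{T-t}\,\|\nabla u(t)\|\to\infty\qquad\text{and}\qquad\int_0^T\frac{dt}{(T-t)^2\|\nabla u(t)\|^2}<\infty. \tag{1.2}$$

The integral condition forces $\nu>\frac12$ and $\nu'>\frac12$, so both ranges in [Boz] are optimal. Theorem 3 also excludes blow-up at a finite point, which does occur for the critical gKdV equation [MP].

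**Corollary 4.** *There is a universal $\alpha_0>0$ with the following property. Let $u_0\in H^1$ and $\|Q\|<\|u_0\|<\|Q\|+\alpha_0$.*

1. *If $T<\infty$, then $u$ or $-u$ is trapped from some time on, and the conclusions of Theorem 3 hold. If also $M_m(u_0)<\infty$ for some $m>3/2$, then the asymptotics in (Blow-up) hold.*
2. *If $E_0\le0$ and $M_m(u_0)<\infty$ for some $m>3/2$, then $T<\infty$.*

We do not revisit the further results of [BGMY] on the openness of the blow-up set and on the limiting radiation.

### Method and credits

The profile $Q+bP$ and the use of non-localized test functions come from Martel, Merle and Raphaël [MMR1], as adapted to (1.1) in [CLY, BGMY]. The monotonicity arguments go back to Kato [Kat] and Martel–Merle [MM]. We subtract a small exact solution $v$, as in [Miz, MMR3, Boz]. We measure the remainder with a weight that is exponential in the physical variable, as in [Boz] and in the work of Manatova cited there.

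There are two new points. First, a thin soliton feels only the trace of $v$ along its path. We bound this trace by the geometric mean of a mass flux, which has $m$ moments, and an energy flux, which has $m-1$ moments by Kato smoothing. Second, with the distance travelled as the time variable, the modulation system can be controlled for all $H^1$ data, and it reduces to a linear second-order ODE. The perturbation in this ODE is integrable when $m-\frac12>1$.

## 2. Quoted results and modulation

Constants $c,C$ and those in $\lesssim$ are universal, except where the asymptotics of one fixed solution are discussed. The constant $\alpha^*$ is chosen last. The letter $\delta$ denotes various constants that tend to $0$ with $\alpha^*$. Put
$$L=-\Delta+1-3Q^2,\quad (Z_0,Z_1,Z_2)=(\Lambda Q,\partial_1Q,\partial_2Q),\quad \kappa=1/1.01,\quad \gamma=10^{-4},$$
$$\varphi_*=1+e^{\kappa y_1},\quad Y_j=\varphi_*Z_j,\quad \varpi=e^{-2\gamma(|y_1|+|y_2|)},\quad \mathfrak p=e^{-(|y_2|+(y_1)_+)/6}.$$
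Recall that $Q$ and its derivatives are $O(e^{-|y|})$, and that $L\nabla Q=0$, $L\Lambda Q=-2Q$, $(Z_j,Q)=0$ and $E(Q)=0$. The $Y_j$ and their derivatives are $O(\varpi^2)$.

We use the following known facts.

**(F1)** [LP, RV]. Equation (1.1) is locally well posed in $H^1$, with continuous dependence and persistence of regularity. If $T<\infty$, then $\|\nabla u(t)\|\to\infty$.

**(F2)** [CLY, Lemmas 2.2 and 2.3 and their proofs]. There is a smooth function $P$, even in $y_2$, such that
$$\partial_1LP=\Lambda Q,\quad(P,\nabla Q)=0,\quad(P,Q)=\tfrac14\textstyle\int F^2,\quad(\Lambda P+3\partial_1(QP^2),Q)=\theta(P,Q).$$
The functions $P$, $\Lambda P$ and their derivatives are $O(\mathfrak p)$. The function $\partial_1P$ and its derivatives are $O(e^{-|y|/3})$. As $y_1\to-\infty$, $P\to-G(y_2)$. Moreover $1<\theta<2$ [BGMY, Appendix D].

**(F3)** [BGMY, Section 2.6 and Appendices B, E]. Let
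$$\mathcal H=-3\partial_1^2-\partial_2^2+1-\tfrac{\kappa^2}4-3Q^2+6Q\,\partial_1Q\,\varphi_*/\varphi_*'.$$
Then $(\mathcal Hw,w)\ge c\|w\|_{H^1}^2$ for all $w\in H^1$ orthogonal to $Q/\sqrt{\varphi_*'}$ and to the three functions $Y_j/\sqrt{\varphi_*'}$.

The proof of (F3) in [BGMY] uses interval arithmetic. It is our only computer-assisted input.

**(F4)** [CLY, Lemma 6.1]. There is $\alpha'>0$, depending on $\alpha^*$, such that $E(f)\le\alpha'\|\nabla f\|^2$ and $\big|\|f\|^2-\|Q\|^2\big|\le\alpha'$ imply $f\in\mathcal T_{\alpha^*}\cup(-\mathcal T_{\alpha^*})$.

These two tubes are open and disjoint.

Define
$$\|f\|_{\rm loc}^2=\int(|\nabla f|^2+f^2)\varpi,\qquad [f]^2=\sup_{l\in\mathbb Z}\int_{l<y_1<l+1}f^2.$$
For a weight $\psi>0$ with $|\nabla\psi|\lesssim\psi$, the Gagliardo–Nirenberg inequality on unit squares gives
$$\int\psi|f|^{2+j}\lesssim[f]^j\int\psi(|\nabla f|^2+f^2),\qquad j=1,2. \tag{2.1}$$

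Let $u$ be trapped, and put $Q_b=Q+bP$. We need no cutoff, because all our weights decay on the left. The matrix $(Z_i,Y_j)$ is a positive definite Gram matrix, $(Z_j,Q)=0$, and $(P,Q)>0$. Hence the implicit function theorem gives $C^1$ functions $\lambda,X,b$ of $t$ such that
$$U:=\lambda u(t,\lambda y+X)=Q+q=Q_b+\varepsilon,\qquad(\varepsilon,Q)=(\varepsilon,Y_j)=0,\qquad|b|+\|q\|+[\varepsilon]\lesssim\alpha^*.$$
The parameters are smooth functions of $u(t)\in L^2$. They are equivariant under scaling and translation, and they equal $(1,0,0)$ at $Q$. Set
$$s=\int_0^t\frac{dt'}{\lambda^3},\qquad \xi=\int_0^s\lambda\,ds',\qquad\zeta=1+\xi,\qquad n=\|\varepsilon\|_{\rm loc}+b^2,$$
$$p_0=\frac{\lambda_s}\lambda+b,\quad p_1=\frac{(X_1)_s}\lambda-1,\quad p_2=\frac{(X_2)_s}\lambda,\quad \mathcal M=\frac{\lambda_s}\lambda\Lambda+p_1\partial_1+p_2\partial_2.$$
Then $U_s=\partial_1(-\Delta U+U-U^3)+\mathcal MU$, and so
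$$\varepsilon_s=\partial_1(L\varepsilon-N(\varepsilon))+\mathcal M\varepsilon+\sum_jp_jZ_j+\mathcal R. \tag{2.2}$$
Here $N(f)=3(Q_b^2-Q^2)f+3Q_bf^2+f^3$ and
$$\mathcal R=b(p_0\Lambda P+p_1\partial_1P+p_2\partial_2P)-b_sP-b^2\big(\Lambda P+3\partial_1(QP^2)\big)-b^3\partial_1(P^3).$$
Define linear forms $a_j$ by $\sum_ja_j(f)(Z_j,Y_i)=(f,L\partial_1Y_i)$ for $i=0,1,2$.

**Lemma 2.1.** *For a trapped solution,*
$$|p|\lesssim n,\qquad|p_j-a_j(\varepsilon)|\lesssim b^2+\delta n, \tag{2.3}$$
$$(P,Q)(b_s+\theta b^2)=b\big[(\varepsilon,L\partial_1P)+p_0(\Lambda P,Q)\big]+O(|b|^3+n^2), \tag{2.4}$$
$$\|\nabla q\|^2\le4\lambda^2E_0+C\Big(|b|+\int Q^2\varepsilon^2\Big). \tag{2.5}$$
*In particular, since $\theta>1$,*
$$b_s=-\theta b^2+O(|b|n+n^2)\le-b^2+Cn^2. \tag{2.6}$$

*Proof.* Let $d=\|\varepsilon\|_{\rm loc}$ and $d'=\|\sqrt\varpi\,\varepsilon\|\le\min(d,\delta)$. By Cauchy–Schwarz and (2.1), $\int\varpi^2(\varepsilon^2+|\varepsilon|^3)\lesssim dd'$. Pairing (2.2) with $Y_i$ gives
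$$|p_j-a_j(\varepsilon)|\lesssim b^2+|b_s|+\delta(d+|p|).$$
Now pair (2.2) with $Q$, and use (F2) and $L\partial_1P=\Lambda Q+6PQ\partial_1Q$. This gives (2.4) with the error $O(|b|^3+b^2d+(d+|p|)d')$. Hence $|b_s|\lesssim b^2+\delta(d+|p|)$, and (2.3) and (2.4) follow.

For (2.5), expand the energy:
$$2\lambda^2E_0=\|\nabla q\|^2-2b(P,Q)-\int\big(3Q^2q^2+2Qq^3+\tfrac12q^4\big).$$
Then use $2|Qq^3|\le Q^2q^2+q^4$ and $\int q^4\le\delta\|\nabla q\|^2$. ∎

## 3. A weighted $L^2$ inequality

For a weight $\psi(y_1)$, let
$$\mathcal B_\psi(f)=-2(\partial_1Lf,\psi f)=\int\psi'\big(3(\partial_1f)^2+(\partial_2f)^2\big)+\int(\psi'-\psi'''-3Q^2\psi'+6Q\partial_1Q\,\psi)f^2.$$
Put $\Pi(f)=(f,Q)^2+\sum_j(f,Y_j)^2$.

**Lemma 3.1.** *There is a smooth function $\varphi(y_1)$ with $\varphi\approx e^{-\gamma(y_1)_-}$, $\varphi'\approx e^{-\gamma|y_1|}$, $|\varphi''|\le\varphi'$ and $|\varphi'''|\le(1-c)\varphi'$, such that*
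$$\mathcal B_\varphi(f)-2\sum_ja_j(f)(Z_j,\varphi f)\ge c\int\varphi'(|\nabla f|^2+f^2)-C\,\Pi(f)$$
*whenever the last integral is finite.*

*Proof.* Take $\vartheta$ smooth and nonincreasing, equal to $\kappa$ on $(-\infty,1]$ and to $-\gamma$ on $[2,\infty)$. For large $A$ put
$$g=\log\kappa+\int_0^{y_1}\vartheta(z/A)\,dz,\qquad\psi=\frac1{1+e^{-\gamma(y_1+A)}},\qquad\varphi=\psi+\int_{-\infty}^{y_1}e^g.$$
The pointwise properties hold for each large fixed $A$, because $|g'|\le\kappa$ and $|g''|\lesssim1/A$.

In the rest of the proof, constants are independent of $A$, and $o(1)$ refers to $A\to\infty$. We have $e^g=\varphi_*'$ for $y_1\le A$ and $e^g\ge\kappa e^{-\gamma y_1}$ for $y_1\ge0$. Also $\varphi,\varphi'\le\varphi_*$, and $\varphi\to\varphi_*$ in $C^1_{\rm loc}$. With $w=e^{g/2}f$,
$$\mathcal B_\varphi(f)\ge\tfrac12\int\psi'(|\nabla f|^2+f^2)+(\mathcal H_Aw,w),$$
$$\mathcal H_A=-3\partial_1^2-\partial_2^2+1+\tfrac12g''-\tfrac14g'^2+e^{-g}(6Q\partial_1Q\,\varphi-3Q^2\varphi').$$
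The last potential is $O(e^{-|y|})$. It converges locally uniformly, and hence uniformly, to the corresponding potential of $\mathcal H$. So $\mathcal H_A\ge\mathcal H-o(1)$.

By dominated convergence, $e^{-g/2}Y\to Y/\sqrt{\varphi'_*}$ in $L^2$ for $Y\in\{Q,Y_0,Y_1,Y_2\}$, and $e^{-g/2}(\varphi-\varphi_*)Z_j\to0$ in $L^2$. The functions $e^{-g/2}L\partial_1Y_j$ are bounded in $L^2$. With (F3) we obtain
$$(\mathcal H_Aw,w)\ge(c-o(1))\|w\|_{H^1}^2-C\Pi(f),\qquad|a_j(f)(Z_j,\varphi f)|\lesssim\|w\|\big(\Pi(f)^{1/2}+o(1)\|w\|\big).$$
Since $\|w\|^2_{H^1}\gtrsim\int e^g(|\nabla f|^2+f^2)$, it remains to fix $A$ large. ∎

### Admissible weights

Let $\mu\in(0,\gamma/4)$ be a small constant, fixed below. A smooth function $W:\mathbb R\to(0,\infty)$ is *admissible* if
$$0\le W'\le\mu W,\qquad |W''|\le\mu W',\qquad|W'''|\le\mu W'.$$
Examples are $1$, $e^{\mu z}$ and
$$W_\Omega(z)=1+\int_0^\infty\frac{\Omega'(z')\,dz'}{1+e^{-\mu(z-z')}},\qquad\Omega(z)=(1+z)^a\log^j(e+z),\quad \tfrac12\le a\le2,\quad j\in\{0,3\}.$$
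We have $W_\Omega\approx\Omega(z_+)$, and $W_\Omega'\gtrsim\Omega'(z_+)$ for $z\ge-2$. We write $W_a$ when $j=0$.

Truncating the integral gives bounded admissible weights that increase to $W_\Omega$, and their first derivatives increase to $W_\Omega'$. Differential inequalities with the weight $W_\Omega$ are understood in integrated form. They follow from the bounded case by monotone convergence.

For $w\in C_tH^1$ solving $w_t+\partial_1\Delta w=g\in C_tH^{-1}$, and for $\psi(t,x_1)$ bounded together with its derivatives, mollification in space proves Kato's identity
$$\frac d{dt}\int\psi w^2=\int(\psi_t+\psi''')w^2-\int\psi'\big(3(\partial_1w)^2+(\partial_2w)^2\big)+2(g,\psi w). \tag{3.1}$$
Apply it to any solution $u$ with $\psi=W_m(x_1)$, and use $\int\psi'u^4\le\|u\|_{L^4}^2\|\sqrt{\psi'}u\|_{L^4}^2$. The Gagliardo–Nirenberg and Gronwall inequalities show that, for $\frac32\le m\le2$, finiteness of $M_m(u(t))$ persists on $[0,T)$.

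Now let $u$ be trapped and $W$ admissible. **Assume that $W\equiv1$, or that $\lambda\le2$ on the time interval considered.** With primes denoting $\partial_{y_1}$, define
$$\omega=W(\lambda y_1+X_1-\xi/2),\quad\omega_0=\omega|_{y_1=0},\quad\Phi=\varphi\omega,\quad D(f)=\int\Phi'(|\nabla f|^2+f^2),$$
$$\Theta=\varphi'\omega+\tfrac12\varphi\omega',\qquad\Xi=\Big(\frac{\lambda_s}\lambda y_1+p_1\Big)\varphi'\omega .$$
We have $0\le\omega'\le2\mu\omega$ and $|\omega''|,|\omega'''|\le4\mu\omega'$. Hence $\Phi'''=\varphi'''\omega+O(\mu)\Phi'$, and for $\mu$ small,
$$\begin{gathered}\omega_0e^{-2\gamma|y_1|}\lesssim\varphi'\omega\lesssim\omega_0e^{-\gamma|y_1|/2},\qquad \Theta-|\Phi'''|\ge c\Phi',\\ |\Phi''|\lesssim\Phi'\lesssim\Phi\lesssim e^{\gamma(y_1)_+}\varphi'\omega .\end{gathered}\tag{3.2}$$

For $\mu$ small we also have
$$\mathcal B_\Phi(f)-\tfrac12\int\varphi\omega'f^2-2\sum_ja_j(f)(Z_j,\Phi f)\ge cD(f)-C\omega_0\Pi(f). \tag{3.3}$$
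To see this, normalize $\omega_0=1$ and put $\hat f=\sqrt\omega f$. Then
$$\mathcal B_\Phi(f)=\mathcal B_\varphi(\hat f)+\int\varphi\omega'\big(3(\partial_1f)^2+(\partial_2f)^2+f^2\big)+O(\mu)D(f).$$
Since $|\omega^{\pm1/2}-1|\le\mu|y_1|e^{\mu|y_1|}$, each linear form in (3.3) differs by $O(\mu)D(f)^{1/2}$ from the corresponding form of $\hat f$ in Lemma 3.1. That lemma now gives (3.3). We fix such a $\mu$.

Viewed as a function of $(t,x_1)$, the weight satisfies $\lambda^3\partial_t\Phi=-\Theta-\Xi$. So if $f_s=\partial_1(1-\Delta)f+\mathcal Mf+g$, then (3.1) becomes
$$\frac d{ds}\int\Phi f^2=-\int\Phi'\big(3(\partial_1f)^2+(\partial_2f)^2\big)-\int(\Theta+\Xi-\Phi''')f^2+2(g,\Phi f). \tag{3.4}$$
For every $\tau>0$, Young's inequality and (2.3) give $|\frac{\lambda_s}\lambda y_1+p_1|\le\tau+C_\tau n^2(1+y_1^4)$. Therefore
$$\int|\Xi|f^2\le\tau\int\Phi'f^2+C_\tau\,\omega_0n^2[f]^2. \tag{3.5}$$
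We shall also use the following identity, valid for a coefficient $g(y)$ and $j=1,2,3$:
$$(gf^j,\partial_1(\Phi f))=\frac1{j+1}\int(jg\Phi'-\Phi\,\partial_1g)f^{j+1}. \tag{3.6}$$

Let $v$ be a solution of (1.1) with $\sup_t\|v\|_{H^1}\le\delta$. The choice $v=0$ is allowed. Put
$$V=\lambda v(t,\lambda y+X),\qquad S=\|V\|_{\rm loc},\qquad\eta=\varepsilon-V.$$
Since $V$ solves the same equation as $U$,
$$\eta_s=\partial_1(L\eta-N(\eta)-N_V)+\mathcal M\eta+\sum_jp_jZ_j+\mathcal R, \tag{3.7}$$
where $N_V=3Q_bV(Q_b+2\eta+V)+3V^2\eta+3V\eta^2$.

**Proposition 3.2.** *For bounded admissible $W$,*
$$\frac d{ds}\int\Phi\eta^2+cD(\eta)+c\,\omega_0n^2\le C\omega_0(b^4+S^2)+2(N_V,\partial_1(\Phi\eta)).$$

*Proof.* Write $D=D(\eta)$. By (3.4) and (3.7), the derivative equals
$$-\mathcal B_\Phi(\eta)+\tfrac12\int\varphi\omega'\eta^2+2\sum_jp_j(Z_j,\Phi\eta)-\int\Xi\eta^2+2(\mathcal R,\Phi\eta)+2(N(\eta)+N_V,\partial_1(\Phi\eta)).$$
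From (3.2) and $[\eta]\le\delta$ we get
$$\omega_0n^2\lesssim D+\omega_0(b^4+S^2),\qquad\int\mathfrak p\,\Phi|\eta|\lesssim\min\big((\omega_0D)^{1/2},\delta\omega_0\big). \tag{3.8}$$

We have $\Pi(\eta)\lesssim S^2$ and $|p_j-a_j(\eta)|\lesssim b^2+\delta n+S$. By (3.3) and (3.8), the first three terms sum to at most $-cD+C\omega_0(b^4+S^2)$.

By (3.5), the $\Xi$ term is at most $\tau D+C_\tau\delta\omega_0n^2$. By Lemma 2.1, $|\mathcal R|\lesssim(b^2+n^2)\mathfrak p$, so
$$|(\mathcal R,\Phi\eta)|\lesssim b^2(\omega_0D)^{1/2}+\delta\omega_0n^2.$$
Finally, (3.6), the bound $\mathfrak p\Phi\lesssim\Phi'$ and (2.1) give
$$|(N(\eta),\partial_1(\Phi\eta))|\lesssim\int\Phi'(|b|\eta^2+|\eta|^3+\eta^4)\le\delta D.$$
Take $\tau$ small, then $\alpha^*$ small, and use (3.8). ∎

## 4. Convergence of the scale

In this section $u$ is trapped and $v=0$. Let $H=\int\varphi\varepsilon^2$, so that $H\le\delta$.

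**Lemma 4.1.** *The variable $s$ ranges over $[0,\infty)$. Moreover $\int_0^\infty(b^2+n^2)\,ds\le\delta$, $b\to0$, and $b\ge-CH$.*

*Proof.* Proposition 3.2 with $W=1$, together with (2.6), gives
$$(b+C_0H)_s\le-\tfrac12b^2-n^2$$
for a large constant $C_0$. This yields the integral bound.

If the range of $s$ were bounded, $\log\lambda$ would be bounded by (2.3). Then $T<\infty$, and $\|\nabla u\|$ would be bounded by (2.5). This contradicts (F1).

Since $b_s\in L^1$ and $b\in L^2$, we get $b\to0$. So the nonincreasing function $b+C_0H$ is nonnegative. ∎

Suppose that $|X(0)|\le1$ and $\lambda\le2$ on $[0,s_1]$. Cauchy–Schwarz then gives
$$|X_1-\xi|\le1+C\int_0^s\lambda n\le1+\delta\sqrt\xi\qquad\text{on }[0,s_1]. \tag{4.1}$$
In particular $\omega_0\approx\Omega(\xi)$ when $W=W_\Omega$. Put $\mathfrak m_m=M_m(u_0-Q_{\lambda(0),X(0)})$.

**Lemma 4.2.** *In this situation, for $\frac32\le m\le2$, $W=W_m$ and $s\le s_1$,*
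$$\zeta^mH(s)+\int_0^s\big(\zeta^mn^2+D(\varepsilon)\big)\lesssim\delta+\mathfrak m_m .$$

*Proof.* Let $I=\int\Phi\varepsilon^2$. Proposition 3.2 gives
$$I(s)+\int_0^s\big(\zeta^mn^2+D(\varepsilon)\big)\lesssim\delta+\mathfrak m_m+\int_0^s\zeta^mb^4. \tag{4.2}$$
By (4.1), $\omega\gtrsim\zeta^m$ for $y_1\ge-\xi/12$. The remaining region contributes at most $\delta e^{-\gamma\xi/12}$ to $H$. Hence $\zeta^mH\lesssim I+\delta$.

By (2.6), and because $m\le2$,
$$(\zeta^mb^3)_s\le-3\zeta^mb^4+\delta\zeta^mn^2+4\zeta^{m-1}|b|^3\le-2\zeta^mb^4+\delta\zeta^mn^2+Cb^2.$$
Lemma 4.1 gives $-b^3\le\delta H$. Integrating, we obtain
$$\int_0^s\zeta^mb^4\le\delta\Big(1+I(s)+\int_0^s\zeta^mn^2\Big).$$
Insert this in (4.2) and absorb. ∎

**Lemma 4.3.** *If $|X(0)|\le1$, $\lambda(0)\le\frac32$ and $\mathfrak m_{3/2}\le\alpha^*$, then $\lambda\le2$ for all time. Moreover $\lambda\to\lambda_\infty\ge0$, $X_2\to X_{2,\infty}$, and*
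$$|X_2-X_{2,\infty}|\le\delta\zeta^{-1/4},\qquad\int_0^\infty\lambda(|b|+n+H)\,ds<\infty. \tag{4.3}$$
*Every trapped solution with $M_{3/2}(u_0)<\infty$ satisfies these hypotheses after a translation and a rescaling.*

*Proof.* Suppose $\lambda\le2$ on $[0,s_1]$. Lemma 4.2, Cauchy–Schwarz and $\lambda\,ds=d\xi$ give
$$\int_s^{s_1}\lambda(n+H)\le\delta\,\zeta(s)^{-1/4}.$$
By Lemma 4.1, $\lambda_s=\lambda(p_0-b)\le C\lambda(n+H)$. So $\lambda\le\frac32+\delta$ on $[0,s_1]$, and by continuity this holds for all time.

Thus $(\lambda_s)_+\in L^1$. Since $\lambda>0$, also $\lambda_s\in L^1$. Together with $(X_2)_s=\lambda p_2$, this gives the limits and (4.3).

For the last claim, translate so that $X(0)=0$, and replace $u$ by $Ru(R^3t,Rx)$ with $R$ large. This divides $\lambda(0)$ by $R$ and $\mathfrak m_{3/2}$ by $R^{3/2}$. ∎

We shall use the localized energy identity for smooth solutions $w$ of (1.1):
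$$\begin{aligned}\frac d{dt}\int\psi\big(|\nabla w|^2-\tfrac12w^4\big)={}&\int\psi_t\big(|\nabla w|^2-\tfrac12w^4\big)+\int\psi'''(\partial_1w)^2\\&-\int\psi'\big[(\Delta w+w^3)^2+2|\nabla\partial_1w|^2-6w^2(\partial_1w)^2\big].\end{aligned} \tag{4.4}$$
The integrated inequalities that we deduce from it involve only $H^1$ quantities. They extend to $H^1$ solutions by (F1), with $\psi$ held fixed.

**Proposition 4.4.** *If $M_{3/2}(u_0)<\infty$ and $\lambda_\infty>0$, then (Soliton) holds and $E_0\ge0$. If moreover $E_0=0$, then $\|u_0\|=\|Q\|$.*

*Proof.* Normalize as in Lemma 4.3. Then $t\sim\lambda_\infty^3s$, so $T=\infty$ and $X_1\sim\xi\sim t/\lambda_\infty^2$. Also $b,H\to0$ and $|b|+n+H\in L^1(ds)$. By (2.5), $u$ is bounded in $H^1$ and $E_0\ge0$.

Since $\lambda$ is bounded below, $\Phi'\gtrsim\varphi$ for $W=W_{3/2}$. So Lemma 4.2 gives
$$J:=\int\varphi(|\nabla q|^2+q^2)\in L^1(ds).$$
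Now rescale so that $\lambda_\infty=1$, and put $r=u-Q_{\lambda,X}$.

*Local convergence.* Fix $R>0$. For large $t$, use the weight $\psi=(1+e^{-(x_1-X_1(t)+R)})^{-1}$ at times $t'\in[t-1,t]$. There $\psi\le C_R\,\varphi(y_1)$. Let $I(t')=\int\psi(|\nabla u|^2-\frac12u^4)(t')$.

We have $\int\psi'u^2(\partial_1u)^2\le\|u\|_{L^4}^2\|\sqrt{\psi'}\partial_1u\|_{L^4}^2$. So (4.4) and the Gagliardo–Nirenberg inequality give
$$I(t)-I(t')\le C\int_{t-1}^t\!\int\psi'|\nabla u|^2\le\epsilon_R+C_R\int_{t-1}^tJ,$$
where $\epsilon_R\to0$ as $R\to\infty$. The function $r$ is bounded in $H^1$, $\int\psi r^2\to0$, and $E(Q)=0$. Therefore
$$I(t')=\int\psi|\nabla r(t')|^2+O(\epsilon_R)+o(1)\qquad\text{as }t\to\infty.$$
Averaging over $t'$ yields $\limsup_{t\to\infty}\int\psi|\nabla r(t)|^2\lesssim\epsilon_R$. As $R$ is arbitrary, $q\to0$ in $H^1_{\rm loc}$.

*Zero energy.* If $E_0=0$, then $\|\nabla q\|^2\lesssim|b|+H$, which is integrable and tends to $0$. We have
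$$\|r_t+\partial_1\Delta r\|_{H^{-1}}\lesssim|b|+|p|+\|Q^2q\|+\|q\|_{L^6}^3\lesssim|b|+n+\|\nabla q\|^2\in L^1(dt).$$
So $e^{t\partial_1\Delta}r(t)$ converges in $H^{-1}$. Its limit has zero gradient, and therefore vanishes. Thus $\|r\|^2\le\|r\|_{H^{-1}}\|r\|_{H^1}\to0$, and $\|u_0\|=\|Q\|$. ∎

## 5. The reduced system

Call a trapped solution *normalized* if
$$\varrho:=\|u_0-Q\|_{H^1}\le(\alpha^*)^{1/3}\qquad\text{and}\qquad\lambda\le2\ \text{ on }[0,T).$$

**Restarting.** Any trapped solution with $\lambda\to0$ can be normalized. Choose $t_0$ with $\lambda(t_0)=\max_{[t_0,T)}\lambda$ and $\lambda(t_0)^2|E_0|\le\alpha^*$. By (2.5), $\|q(t_0)\|_{H^1}^2\lesssim\alpha^*$. So the solution with datum $U(t_0)$ is normalized, and it equals $u$ up to the symmetries.

In this section $u$ is normalized, and $v$ is the solution of (1.1) with $v(0)=u_0-Q$. By the conservation laws, $v$ is global and $\|v\|_{H^1}\lesssim\varrho$. Together with (2.5), this gives
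$$\|V\|\lesssim\varrho,\qquad\|\nabla V\|\lesssim\lambda\varrho,\qquad\|q\|_{H^1}+n\le\delta .$$
Whenever a moment is assumed, we take $\frac32\le m\le2$ and write $M=1+M_m(u_0-Q)$. Lemma 4.2 then gives $\int\zeta^mn^2\,ds\lesssim M$.

Define
$$\mathcal A_0(f)^2=\int(|\nabla f|^2+f^2)e^{-2\gamma|y_1|},\qquad\mathcal A_1(f)^2=\lambda^{-2}\int|\nabla f|^2e^{-2\gamma|y_1|}.$$
The trace inequality $\sup_{y_2}f^2\le2\|f\|_{L^2_{y_2}}\|\partial_2f\|_{L^2_{y_2}}$ gives
$$\|f\|_{\rm loc}^2\lesssim\lambda\,\mathcal A_0(f)\,\mathcal A_1(f). \tag{5.1}$$

**Lemma 5.1 (flux of $v$).** *We have $\int_0^\infty\lambda^{-1}S^2\,ds\lesssim\varrho^2$. If $M<\infty$, then*
$$\int_0^\infty\big(\zeta^m\mathcal A_0(V)^2+\zeta^{m-1}\mathcal A_1(V)^2+\zeta^{m-\frac12}\lambda^{-1}S^2\big)\,ds\lesssim M.$$

*Proof.* Apply (3.4) with $f=V$ and $g=-\partial_1(V^3)$. By (3.2), (3.5), (3.6) and (2.1),
$$\frac d{ds}\int\Phi V^2+cD(V)\le C\varrho^2\omega_0n^2. \tag{5.2}$$

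Next, $\sup_{x_1}\int v^2dx_2\lesssim\varrho^2$ and $\sup_{x_2}v^2\le\int(v^2+(\partial_2v)^2)dx_2$. After rescaling, for almost every $y_1$,
$$\int V^4dy_2\lesssim\varrho^2\int(|\nabla V|^2+\lambda^2V^2)\,dy_2. \tag{5.3}$$
Hence
$$\mathcal E:=\int\Phi\Big(\frac{|\nabla V|^2-\frac12V^4}{\lambda^2}+V^2\Big)\approx\int\Phi\Big(\frac{|\nabla V|^2}{\lambda^2}+V^2\Big).$$
By (4.4) and (3.2), the quantity $\lambda^2\frac d{ds}\big(\mathcal E-\int\Phi V^2\big)$ is at most
$$-c\int\Phi'|\nabla V|^2+\int|\Xi|(|\nabla V|^2+V^4)+\int\Phi'V^4-2\int\Phi'|\nabla\partial_1V|^2+6\int\Phi'V^2(\partial_1V)^2.$$
The last term is at most $C\|V\|_{L^4}^2\|\sqrt{\Phi'}\partial_1V\|_{H^1}^2$, and it is absorbed by the two negative terms. For the $\Xi$ term, use (3.5) and $\|\nabla V\|^2+\|V\|_{L^4}^4\lesssim\lambda^2\varrho^2$. For $\int\Phi'V^4$, use (5.3). Adding (5.2), we obtain
$$\mathcal E_s+c\,\omega_0\,\mathcal A_1(V)^2\le C\varrho^2\omega_0n^2. \tag{5.4}$$

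With $W=1$, (5.2) and (5.4) give $\int(\mathcal A_0(V)^2+\mathcal A_1(V)^2)\,ds\lesssim\varrho^2$.

With $W=W_m$, (5.2) gives $\int D(V)\,ds\lesssim M$, and hence the weighted bound on $\mathcal A_0$. It also gives a time $s_0\in[0,1]$ at which $D(V)\lesssim M$. On $[0,1]$ we have $\lambda\approx1$ and $\zeta\le3$, and $W_{m-1}\lesssim1+W_m'$ everywhere. So the functional $\mathcal E$ built on $W_{m-1}$ is $O(M)$ at $s_0$. Integrating (5.4) from $s_0$ with this weight gives the weighted bound on $\mathcal A_1$.

The bounds on $S$ follow from (5.1). ∎

**Lemma 5.2.** *The quantity $\mathcal F=\int\varphi\,e^{\mu\lambda y_1}\eta^2$ is finite and locally absolutely continuous. It satisfies $\mathcal F(0)\lesssim\varrho^2$ and*
$$\mathcal F_s+c(\lambda\mathcal F+n^2)\le C(b^4+S^2).$$

*Proof.* We first justify the weight $W=e^{\mu z}$. The difference $w=u-v$ solves
$$w_t+\partial_1(\Delta w+gw)=0,\qquad g=u^2+uv+v^2,\qquad w(0)=Q.$$
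Approximate $v(0)$ by Schwartz functions, keeping $w(0)=Q$, and work on a compact time interval. For the approximations, $g$ and $\partial_1g$ are bounded. So (3.1) with truncated exponential weights and Gronwall's inequality show that $f=e^{\mu x_1}w$ lies in $L^\infty_tL^2\cap L^2_tH^1$. Then
$$\frac d{dt}\|f\|^2+c\|\nabla f\|^2\le C\|f\|^2+C\|g\|_{L^3}\|f\|^{1/3}\|f\|_{H^1}^{5/3}.$$
This bounds $f$ in that space using only the $H^1$ norms of $u$ and $v$, so the bound passes to the limit. By dominated convergence, (3.4) for $\eta$, and hence Proposition 3.2, hold with $W=e^{\mu z}$.

The bound on $\mathcal F(0)$ follows from $\eta(0)=\lambda(0)Q(\lambda(0)y+X(0))-Q-b(0)P$.

It remains to estimate the three terms of $N_V$. Write $D=D(\eta)$. Here $\Phi'\ge\mu\lambda\Phi$, so $\lambda\|\sqrt\Phi\,\eta\|_{H^1}^2\lesssim D$.

For the first term, (3.2) gives
$$Q_b^2\Phi^2/\Phi'\lesssim\omega_0(\varpi+b^2\sqrt\varpi)\lesssim\omega_0(\varpi+b^4).$$
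By Cauchy–Schwarz and $H^1\subset L^4$, its contribution is at most
$$CD^{1/2}\Big(\omega_0\int(\varpi+b^4)V^2(1+q^2+V^2)\Big)^{1/2}\lesssim D^{1/2}\big(\omega_0(S^2+b^4)\big)^{1/2}.$$

The second term contributes at most $C\|V\|_{L^6}^2\|\sqrt\Phi\,\eta\|_{H^1}^2\le\delta D$, because $\|V\|_{L^6}^2\lesssim\varrho^2\lambda^{4/3}$.

For the third term, $|\eta|\le|q-V|+C|b|$ gives $\|\eta f^2\|\lesssim\|f\|_{H^1}^2$ for every $f\in H^1$. By (3.6), its contribution is at most
$$C\|V\|\,\|\sqrt{\Phi'}\eta\|_{H^1}^2+C\|\partial_1V\|\,\|\sqrt\Phi\,\eta\|_{H^1}^2\le\delta D.$$

Finally, $\int\Phi\eta^2=\omega_0\mathcal F$, and $\omega_0$ is nondecreasing because $|p_1|\le\delta$. Dividing Proposition 3.2 by $\omega_0$ gives the claim. ∎

From now on, primes on functions of time denote $d/d\xi=\lambda^{-1}d/ds$. Put
$$k=\theta-1\in(0,1),\qquad\beta=b/\lambda,\qquad h=n/\lambda,\qquad\mathcal G=\mathcal F/\lambda,\qquad\mathfrak s=S/\lambda.$$
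Lemmas 2.1, 5.1 and 5.2 give
$$(\log\lambda)'=-\beta+O(h),\qquad\beta'=-k\beta^2+O(|\beta|h+h^2), \tag{5.5}$$
$$\lambda^{-1}\mathcal F'+c(\mathcal G+h^2)\le C(\lambda^2\beta^4+\mathfrak s^2),\qquad\int\mathfrak s^2\,d\xi\lesssim\varrho^2. \tag{5.6}$$

**Proposition 5.3.** *For every normalized solution, $\xi$ ranges over $[0,\infty)$, $\beta\to0$, $\mathcal G\to0$, and*
$$\int_0^\infty(\beta^2+h^2+\mathcal G)\,d\xi\lesssim\varrho. \tag{5.7}$$
*If $M<\infty$, then with $\sigma=2m/3$,*
$$\int_0^\infty\zeta^{\sigma}h^2\,d\xi\lesssim M. \tag{5.8}$$

*Proof.* Let $[0,\xi^*)$ be the range of $\xi$. Put $\mathcal Z=\beta+K\mathcal G$, with $K$ a large constant. Since $\lambda^2\beta^4=b^2\beta^2\le\delta\beta^2$, (2.6) and (5.6) give
$$\lambda^{-1}(\lambda\mathcal Z)'\le-(1+\tfrac{3k}4)\beta^2-(cK-C)(\mathcal G+h^2)+CK\mathfrak s^2. \tag{5.9}$$

If $\mathcal Z\le0$, then $|\mathcal Z|\le|\beta|$. If $0\le\mathcal Z\le1/K$, then $\mathcal Z-|\beta|\le\min(K\mathcal G,1/K)\le\sqrt{\mathcal G}$. So as long as $\mathcal Z\le1/K$,
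$$|\mathcal Z(\log\lambda)'|\le(1+\tfrac k4)\beta^2+C(\mathcal G+h^2),$$
with $C$ independent of $K$. Fixing $K$ large, we get
$$\mathcal Z'+c(\beta^2+\mathcal G+h^2)\le C_1\mathfrak s^2. \tag{5.10}$$
Since $|\mathcal Z(0)|+C_1\int\mathfrak s^2\lesssim\varrho$, a continuity argument shows that $\mathcal Z\le C\varrho$ and that (5.10) holds throughout.

We claim that $\mathcal Z(\xi)\ge-C_1\int_\xi^{\xi^*}\mathfrak s^2$. If this fails at some point, then (5.10) gives $\mathcal Z\le-c_1<0$ from that point on. By (5.9),
$$(\log|\lambda\mathcal Z|)'\ge-C\mathfrak s^2/c_1.$$
So $|b|\ge\lambda|\mathcal Z|$ stays bounded away from $0$, which contradicts Lemma 4.1.

Integrating (5.10) now gives (5.7) on $[0,\xi^*)$. If $\xi^*$ were finite, $\log\lambda$ would be bounded by (5.5), and $s=\int d\xi/\lambda$ would be bounded. Hence $\xi^*=\infty$.

By (5.5), $\|\beta'\|_{L^1}\lesssim\varrho$. So $|\beta|+\mathcal G\lesssim\varrho$ and $\beta\to0$. The function $\mathcal Z-C_1\int_0^\xi\mathfrak s^2$ is monotone and bounded, so $\mathcal G$ converges. Its limit is $0$ by (5.7).

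The smallness of $\beta$ and $\mathcal G$ turns (5.6) into
$$\mathcal G'+c(\mathcal G+h^2)\le C(\lambda^2\beta^4+\mathfrak s^2).$$
Multiply by $(R+\xi)^\sigma$, with $R$ a large constant, and integrate. Since $\sigma\le m-\frac12$, Lemma 5.1 gives $\int\zeta^\sigma\mathfrak s^2d\xi\lesssim M$. By Hölder's inequality,
$$\int\zeta^\sigma\lambda^2\beta^4\,d\xi\le\Big(\int\zeta^mb^4\,ds\Big)^{2/3}\Big(\int\beta^4\,d\xi\Big)^{1/3}\lesssim M.$$
This proves (5.8). ∎

The Riccati equation in (5.5) is linearized by $\mathcal Y=\exp(k\int_0^\xi\beta)$:
$$\mathcal Y''=O(h|\mathcal Y'|+h^2\mathcal Y),\qquad\big(\log(\lambda^k\mathcal Y)\big)'=O(h). \tag{5.11}$$

## 6. Proofs of Theorem 1, Theorem 3 and Corollary 4

**Proof of Theorem 1.** We may assume $\frac32<m\le2$, so that $\sigma>1$.

We first analyze (5.11) for a normalized solution with $M<\infty$. By (5.8), both $h$ and $\zeta h^2$ are integrable. Since $\mathcal Y\le\zeta(1+\sup_{[0,\xi]}|\mathcal Y'|)$, Gronwall's inequality shows that $\mathcal Y'$ is bounded. Hence $\mathcal Y''\in L^1$ and $\mathcal Y'\to\ell$, with $\ell\ge0$ because $\mathcal Y>0$. Also $\lambda^k\mathcal Y$ has a positive finite limit.

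If $\ell=0$, Gronwall's inequality from infinity gives
$$|\mathcal Y'(\xi)|\le Ce^{C\|h\|_{L^1}}\int_\xi^\infty h^2\mathcal Y. \tag{6.1}$$
A bound $\mathcal Y\lesssim\zeta^a$ with $0\le a\le1$ then implies $|\mathcal Y'|\lesssim\zeta^{a-\sigma}$, and so $\mathcal Y\lesssim\zeta^{(a-(\sigma-1)/2)_+}$. After finitely many steps, $\mathcal Y$ is bounded. Thus $\ell=0$ implies $\inf\lambda>0$.

Now let $u$ be any trapped solution with $M_m(u_0)<\infty$. By Lemma 4.3, $\lambda\to\lambda_\infty\ge0$ and $X_2$ converges. If $\lambda_\infty>0$, Proposition 4.4 gives (Soliton).

If $\lambda_\infty=0$, restart so that $u$ is normalized. The moment is still finite. Then $\ell>0$, so $\lambda\sim c\,\xi^{-1/k}$. Since $dt=\lambda^2d\xi$ and $k<2$, we get $T<\infty$ and
$$T-t\sim c'\xi^{-(2-k)/k}.$$
As $2-k=3-\theta$ and $X_1\sim\xi$, these are the stated laws. Lemma 4.2 gives $H\to0$, and then (2.5) gives $\|\nabla q\|\to0$. So (Blow-up) holds. The three alternatives are clearly exclusive.

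For the last assertion, let $\varrho\to0$ with $M$ bounded. By interpolation $\mathfrak m_{3/2}\to0$, so Lemma 4.3 shows that $u$ is normalized from time $0$. Interpolating (5.7) and (5.8) gives $\int(h+\zeta h^2)\,d\xi\to0$. In the (Soliton) case, $\mathcal Y$ is bounded and $\ell=0$. Integrating (6.1) gives $\sup|\mathcal Y-1|\le o(1)\sup\mathcal Y$. By (5.11), $\lambda_\infty\to1$. ∎

**Proof of Theorem 3.** By (2.5), $\|\nabla u\|^2\lesssim\lambda^{-2}+|E_0|$, so $\lambda\to0$. Restart so that $u$ is normalized. Then $\lambda\|\nabla u\|\approx1$. Proposition 5.3 and (4.1) give
$$X_1\sim\xi\to\infty,\qquad(\log\lambda)'\in L^2(0,\infty).$$
Hence $\log\lambda=o(\sqrt\xi)$, and $\lambda(\xi+z)/\lambda(\xi)\to1$ for each fixed $z$.

Suppose $T<\infty$, and put $g=\lambda^2/(T-t)$. By Fatou's lemma,
$$\frac1g=\int_0^\infty\frac{\lambda(\xi+z)^2}{\lambda(\xi)^2}\,dz\to\infty.$$
This is the first claim in (1.2). Moreover
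$$g'=g^2+2g(\log\lambda)'\ge\tfrac12g^2-2\big((\log\lambda)'\big)^2.$$
Since $g$ is bounded, $\int g^2d\xi=\int\lambda^2(T-t)^{-2}dt$ is finite. This is the second claim. ∎

**Proof of Corollary 4.** If $T<\infty$, then (F1) and (F4) show that $u$ or $-u$ is trapped from some time on. Finite moments persist, so Theorems 3 and 1 apply from that time.

If $E_0\le0$, then (F4) shows that $u$ or $-u$ is trapped from time $0$. Proposition 4.4 excludes (Soliton), so Theorem 1 gives (Blow-up). ∎

## 7. Failure at $m=3/2$: proof of Theorem 2

Let $\chi\ge0$ be smooth, with $\chi=0$ on $(-\infty,3]$ and $\chi=1$ on $[4,\infty)$. For small $\varsigma>0$ and $a\in[-1,1]$, set
$$u_0=(1+\varsigma)Q+\phi,\qquad\phi(x)=\frac{\varsigma\,\chi(x_1)}{x_1\log x_1}\exp\Big(-\frac{x_1(x_2-a)^2}{(\log x_1)^{3/2}}\Big).$$
Direct differentiation gives, for $x_1\ge3$,
$$|\partial_1^i\phi|\lesssim\varsigma x_1^{-1-i},\qquad\int|\partial_1^i\partial_2^j\phi|^2dx_2\lesssim\frac{\varsigma^2}{x_1^{2+2i}\log^2x_1}\Big(\frac{(\log x_1)^{3/4}}{\sqrt{x_1}}\Big)^{1-2j}. \tag{7.1}$$
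Since $\int^\infty dx_1/(x_1\log^{5/4}x_1)<\infty$, we get $\|\phi\|_{H^1}^2+M_{3/2}(\phi)\lesssim\varsigma^2$. For the same reason, with $\Omega(z)=(1+z)^{3/2}\log^3(e+z)$,
$$\int W_\Omega(x_1)\,\big|\partial_1(\Delta\phi+\phi^3)\big|^2<\infty. \tag{7.2}$$

We have $E(u_0)=-\varsigma\|Q\|^2-(Q,\phi)+O(\varsigma^2)<0$. By (F4) and Lemma 4.3, for small $\varsigma$ all these solutions are trapped and normalized. Proposition 4.4 forces $\lambda\to0$. As in the proof of Theorem 1, $\lambda\|\nabla u\|\to\|\nabla Q\|$. By (5.8),
$$\int\zeta h^2\,d\xi<\infty. \tag{7.3}$$

**Step 1: choice of $a$.** At a fixed time, $X_2(t)$ and $\xi(t)$ depend continuously on $a$. Also $\xi\to\infty$, and the first bound in (4.3) is uniform in $a$. So $a\mapsto X_{2,\infty}$ is continuous, and $|X_{2,\infty}|\le\delta<1$. By the intermediate value theorem we can fix $a$ with $X_{2,\infty}=a$.

Suppose, for contradiction, that $T<\infty$ and that $(T-t)^{1/(3-\theta)}\|\nabla u\|$ has a positive finite limit. Since $\xi=\int\lambda^{-2}dt$, this gives $\lambda\sim c\,\xi^{-1/k}$. In particular $\lambda\lesssim\zeta^{-1}$, and by (7.3),
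$$|X_2-a|\lesssim\int_\xi^\infty\lambda h\,d\xi'\lesssim\zeta^{-1}. \tag{7.4}$$

**Step 2: $b/\lambda^\theta$ has a positive limit.** By (7.3), $\int_R^{2R}(h+Rh^2)\,d\xi\to0$ as $R\to\infty$. Put $\mathcal Y_R(z)=\mathcal Y(Rz)/\mathcal Y(R)$. By (5.11), $\mathcal Y_R(z)\to z$ uniformly on $[1,2]$, and
$$\int_1^2|\mathcal Y_R''|\,dz\le o(1)\Big(1+\sup_{[1,2]}|\mathcal Y_R'|\Big).$$
The mean of $\mathcal Y_R'$ on $[1,2]$ tends to $1$, so $\mathcal Y_R'\to1$ uniformly. At $z=1$ this says that $k\xi\beta\to1$. Hence $b/\lambda^\theta=\beta/\lambda^k$ has a positive finite limit.

**Step 3: a refined modulation law.** Put
$$\Gamma=\partial_1P-\tfrac\theta2\Lambda Q,\qquad\rho=\int_{-\infty}^{y_1}\Gamma=P+G-\tfrac\theta2\int_{-\infty}^{y_1}\Lambda Q,\qquad\Gamma_*=(1-\Delta)\Gamma.$$
From (F2), parity in $y_2$, $(\varepsilon,Q)=0$ and $\int FG=\frac\theta2\int F^2$, we get
$$(\nabla Q,\rho)=0,\qquad(\Lambda Q,\rho)=\theta(P,Q)-(\Lambda P,Q),\qquad(\varepsilon,L\Gamma)=(\varepsilon,L\partial_1P).$$
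Since $\int G=\int F=-\int Q$ and $\theta<2$,
$$\int\Gamma_*=-\Big(1-\frac\theta2\Big)\int Q\ne0. \tag{7.5}$$

The functions $\rho$, $\nabla\rho$ and $\Lambda\rho$ are $O(e^{-(|y_2|+(y_1)_-)/6})$. By Cauchy–Schwarz, their products with $\eta$ are $O(\sqrt{\mathcal F/\lambda})=O(\sqrt{\mathcal G})$.

Pair (3.7) with $\rho$, and use $L\eta-3Q^2V=L\varepsilon-(1-\Delta)V$. The terms $(\mathcal R,\rho)$ and $(N(\eta)+N_V-3Q^2V,\Gamma)$ are $O(b^2+n^2+S^2)$. Thus
$$(\eta,\rho)_s=-(\varepsilon,L\partial_1P)+(V,\Gamma_*)+p_0(\Lambda Q,\rho)+O\big(b^2+n^2+S^2+(|b|+n)\sqrt{\mathcal G}\big).$$
For large $s$ we have $b>0$. Adding (2.4) divided by $b$ gives
$$\frac d{ds}\Big[(P,Q)\log\frac b{\lambda^\theta}+(\eta,\rho)\Big]=(V,\Gamma_*)+O\Big(b^2+\frac{n^2}b+S^2+(b+n)\sqrt{\mathcal G}\Big).$$

The error is integrable in $s$. For $b^2+S^2$ this follows from Lemmas 4.1 and 5.1. For the other two terms,
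$$\int^\infty\frac{n^2}b\,ds=\int^\infty\frac{h^2}\beta\,d\xi<\infty,\qquad\int^\infty(b+n)\sqrt{\mathcal G}\,ds=\int^\infty(\beta+h)\sqrt{\mathcal G}\,d\xi<\infty,$$
by Step 2, (7.3) and (5.7). The bracket converges, by Step 2 and $\mathcal G\to0$. Therefore
$$\int_0^s(V,\Gamma_*)\,ds'\quad\text{converges as }s\to\infty. \tag{7.6}$$

**Step 4: along the path, $v$ is close to $\phi$.** Write $v=\phi+r$, and correspondingly $V=\tilde\phi+\tilde r$. Then $r(0)=\varsigma Q$ and
$$r_t+\partial_1(\Delta r+r^3+3\phi r^2+3\phi^2r)=-\partial_1(\Delta\phi+\phi^3).$$
Repeat the proof of (5.2) for $\tilde r$, with $W=W_\Omega$. After (3.6) there are three kinds of new terms.

- The terms containing $\Phi'$ are at most $\delta D(\tilde r)$, because $\|\tilde\phi\|_{L^\infty}\le\delta$.
- The terms containing $\Phi\,\partial_1\tilde\phi$ are $O(\lambda^3)$, because $W_\Omega(x_1)|\partial_1\phi|\lesssim1$ and $r$ is bounded in $H^1$.
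- By (7.2), the source contributes at most $C\lambda^3(1+\int\Phi\tilde r^2)$.

Hence
$$\frac d{ds}\int\Phi\tilde r^2+cD(\tilde r)\le C\,\Omega(\xi)n^2+C\lambda^3\Big(1+\int\Phi\tilde r^2\Big).$$
Here $\int\lambda^3ds=T<\infty$, and $\int\Omega(\xi)n^2ds=\int\Omega(\xi)\lambda h^2d\xi<\infty$. Gronwall's inequality gives
$$\int\Omega(\xi)\,\mathcal A_0(\tilde r)^2\,ds<\infty.$$

By (7.1) and (4.1), $\mathcal A_1(\tilde\phi)^2\lesssim\lambda\zeta^{-3/2}\log^{-2}(e+\xi)$. With Lemma 5.1, this gives $\int\zeta^{1/2}\mathcal A_1(\tilde r)^2ds<\infty$. By (5.1) and Hölder's inequality,
$$\int\|\tilde r\|_{\rm loc}\,ds\lesssim\Big(\int\Omega(\xi)\mathcal A_0(\tilde r)^2ds\Big)^{\frac14}\Big(\int\zeta^{\frac12}\mathcal A_1(\tilde r)^2ds\Big)^{\frac14}\Big(\int\frac{d\xi}{\zeta\log^{3/2}(e+\xi)}\Big)^{\frac12}<\infty .$$
So (7.6) holds with $\tilde\phi$ in place of $V$.

**Step 5: the contradiction.** We have $X_1\sim\xi$ and $\lambda\lesssim\zeta^{-1}$. With (7.4), this gives, for each fixed $y$,
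$$\xi\log\xi\cdot\phi(\lambda y+X)\to\varsigma\qquad\text{as }\xi\to\infty.$$
For large $\xi$ the left side is $O(1+|y|^2)$, as one sees by treating $|y_1|\le\xi/8$ and $|y_1|>\xi/8$ separately. By dominated convergence,
$$(\tilde\phi,\Gamma_*)\,ds=\Big(\varsigma\int\Gamma_*+o(1)\Big)\frac{d\xi}{\xi\log\xi}.$$
By (7.5), the integral of this expression diverges. This contradicts Step 4 and proves Theorem 2. ∎
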